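\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\gen}{\operatorname{gen}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Decomposition Theorem for Singular Integral Operators on Spaces of Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
M\"uller and Passenbrunner expanded singular integral operators on a normal space of homogeneous type into two paraproducts and a series of shifts and rearrangements, and deduced a $T(1)$ theorem for functions with values in a UMD space. We give a short, self-contained proof of both results. Each dyadic cube is replaced by a subcube near its center. The combinatorial part of the argument then reduces to one greedy coloring.
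\end{abstract}

\section{Introduction}

The $T(1)$ theorem of David and Journ\'e \cite{DJ} was carried over to spaces of homogeneous type by Coifman (see \cite{ChristBook}), and to UMD-valued functions on $\mathbb{R}^n$ by Figiel \cite{Fig88,Fig90}. M\"uller and Passenbrunner \cite{MP} united the two extensions. Following Figiel, they expand the kernel in products of Haar functions of equal size. Two estimates are then needed:
\begin{itemize}
\item a bound for the paraproducts, which goes back to Bourgain (see \cite{FW});
\item a bound, logarithmic in the displacement, for the operators that send a Haar function on a cube $B$ either to a Haar function on another cube $A$, or to a mean zero combination of $1_A$ and $1_B$.
\end{itemize}
The second estimate is the hard one, because two small neighboring cubes may be separated by the boundaries of arbitrarily many larger cubes. In \cite{MP} the pairs $(A,B)$ are sorted in four successive stages, the last of which has six classes. The small boundary property of the cubes is used to construct two auxiliary injections, and the operators are factored through them.

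Several simplifications are known. In Euclidean space, Lechner \cite{Lec} uses the one-third trick and Hyt\"onen \cite{Hyt} uses random grids. Averaging over grids requires coefficient bounds in all of them, whereas the hypothesis of \cite{MP} refers to a single grid. The works closest to ours are those of Lechner and Passenbrunner \cite{LP} and of Tapiola \cite{Tap}, who reprove the estimate for the first kind of operator above. Both begin by separating the cubes in space and in scale. Then \cite{LP} builds an adapted grid by two inductions, while \cite{Tap} draws on a construction of adjacent dyadic systems in metric spaces.

In this paper we keep the given grid and choose in each cube a subcube of comparable size near its center, called its \emph{core}. If a core contains one of two close points, then the surrounding cube contains both, so no much larger core can separate them. Two close points are therefore separated by only boundedly many large cores (Lemma \ref{lem:obstacles}), and one greedy coloring produces the nested families that martingale estimates require. The argument treats both kinds of operators at once. It needs no second grid, no small boundary property and no prior separation of the cubes. We prove the paraproduct bound as well. Apart from the existence of dyadic cubes, we quote only textbook martingale facts, listed in Section \ref{sec:prel}.

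The expansion of the kernel and the use of nested families are Figiel's. Moving cubes away from boundaries, and greedy colorings, occur in other forms in \cite{MP}. Passing between sets of a nested family by Stein's inequality is a known device, see \cite{KM,LP,Tap}. For the paraproduct we use a standard stopping time argument, in the spirit of H\"anninen and Hyt\"onen \cite{HH}. What we believe to be new is the use of cores in Lemma \ref{lem:obstacles} and in the splitting \eqref{eq:split}.

\section{Martingale Preliminaries}\label{sec:prel}

Here $(X,\mu)$ is a probability space, $1<p<\infty$, and $E$ is a real Banach space with norm $|\cdot|$. (A complex space is regarded as a real one.) The duality between $E$ and $E'$ is written $(x,x')$. We put $\langle f,u\rangle=\int fu\,d\mu$ for scalar $u$, and $\langle f,g\rangle=\int(f,g)\,d\mu$ for $E'$-valued $g$. The mean of $f$ over a set $S$ is $f_S$. The constants in $\lesssim$ and $\approx$ depend only on $p$, the UMD constant of $E$ and, from Section \ref{sec:cubes} on, the space $X$ with its system of cubes.

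\subsection{Rademacher Averages and UMD Spaces}

Let $r_i$ be the Rademacher functions. For a finite sequence $(F_i)$ in $L^p_E(X)$ write
\[
[F_i]_p=\Big(\int_0^1\Big\|\sum_i r_i(t)F_i\Big\|_p^p\,dt\Big)^{1/p}.
\]
Kahane's contraction principle, applied at each point of $X$, gives $[\lambda_iF_i]_p\le[F_i]_p$ for measurable real functions $\lambda_i$ with $|\lambda_i|\le1$.

From now on $E$ is a UMD space. Thus
\begin{equation}\label{eq:umd}
\Big\|\sum_i\lambda_id_i\Big\|_p\le\beta_p\Big\|\sum_i d_i\Big\|_p
\end{equation}
for all finite $E$-valued martingale difference sequences and all signs $\lambda_i$, hence by convexity for all numbers $\lambda_i\in[-1,1]$. Such a space is reflexive, and \eqref{eq:umd} holds in $E$, $E'$ and $\mathbb{R}$ for every exponent in $(1,\infty)$, with constants controlled by $\beta_p$ and the exponents \cite[Chapter 4]{HNVW}.

We need Bourgain's version of Stein's inequality \cite{Bou}: for increasing $\sigma$-algebras $\cG_i$,
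\begin{equation}\label{eq:stein}
[\E(F_i|\cG_i)]_p\lesssim[F_i]_p .
\end{equation}
We recall the proof. The $\sigma$-algebras $\sigma(r_1,\dots,r_{i-1})\otimes\cG_i\subseteq\sigma(r_1,\dots,r_i)\otimes\cG_i$, $i=1,2,\dots$, form one filtration on $[0,1]\times X$. The martingale difference of $\sum_j r_jF_j$ across the displayed inclusion is $r_i\E(F_i|\cG_i)$. Now apply \eqref{eq:umd} with coefficients $0$ and $1$.

\subsection{Nested Sequences}

Sets $S_1,\dots,S_l$ of positive measure form a \emph{nested sequence} if $1_{S_i}$ is constant on $S_j$ whenever $i<j$.

\begin{lemma}\label{lem:nested}
Let $(S_i)$ be a nested sequence.
\begin{enumerate}
\item[(a)] If $T_i\subseteq S_i$ and $\mu(T_i)\gtrsim\mu(S_i)$, then $[x_i1_{T_i}]_p\approx[x_i1_{S_i}]_p$ for all $x_i\in E$.
\item[(b)] Let $u_i$ be simple real functions with $\int u_i\,d\mu=0$ and $|u_i|\lesssim 1_{S_i}/\mu(S_i)$, such that $u_i$ is constant on $S_j$ whenever $i<j$. Then $[\langle f,u_i\rangle1_{S_i}]_p\lesssim\|f\|_p$ for all $f\in L^p_E(X)$.
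\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $S_i$ is an atom of $\cG_i=\sigma(S_1,\dots,S_i)$, so $\E(1_{T_i}|\cG_i)=1_{S_i}\,\mu(T_i)/\mu(S_i)$. One inequality follows from \eqref{eq:stein} and contraction, the other from contraction alone.

(b) Let $\cG_i=\sigma(S_1,\dots,S_i,u_1,\dots,u_{i-1})$ and $\cG_i'=\sigma(\cG_i,u_i)$, so that $\cG_i\subseteq\cG_i'\subseteq\cG_{i+1}$. Put $d_i=\E(f|\cG_i')-\E(f|\cG_i)$. Again $S_i$ is an atom of $\cG_i$. Since $u_i$ is $\cG_i'$-measurable, is supported in $S_i$ and has mean zero, $\langle f,u_i\rangle=\langle d_i,u_i\rangle$. Therefore
\[
\langle f,u_i\rangle1_{S_i}=\E\big(\mu(S_i)u_id_i\,\big|\,\cG_i\big).
\]
By \eqref{eq:stein}, contraction and \eqref{eq:umd}, in this order,
\[
[\langle f,u_i\rangle1_{S_i}]_p\lesssim[\mu(S_i)u_id_i]_p\lesssim[d_i]_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\subsection{BMO and the Maximal Function}

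Let $(\E_n)_{n\ge0}$ be the conditional expectations of a filtration, and put
\[
Mf=\sup_n\E_n|f|,\qquad \|b\|_{\BMO}=\sup_{n\ge1}\big\|\E_n|b-\E_{n-1}b|^2\big\|_\infty^{1/2}.
\]
We use two classical scalar results \cite{Gar}. By Doob's inequality, $M$ is bounded on $L^s$ for $s>1$. By the John--Nirenberg inequality, replacing the exponent $2$ by any $s\in[1,\infty)$ gives an equivalent BMO norm. Since $\E_n=\E_n\E_{n+1}$, it follows that for every atom $Q$ of a $\sigma$-algebra of the filtration
\begin{equation}\label{eq:jn}
\|(b-b_Q)1_Q\|_s\le C_s\,\mu(Q)^{1/s}\|b\|_{\BMO}.
\end{equation}

\section{Coloring Pairs of Dyadic Cubes}\label{sec:cubes}

This section fixes the setting, which is that of \cite{MP}, and contains all the geometry of the proof. Its result is Proposition \ref{prop:color}.

\subsection{Dyadic Cubes and Haar Functions}

Let $d$ be a quasimetric on $X$ whose balls are open, and let $\mu$ be a doubling Borel probability measure without point masses. The space is assumed to be \emph{normal}: $\mu(B(x,r))\approx r$ for $0<r<1$.

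We fix a system of dyadic cubes \cite{Christ}. It consists of families $\cA_n$, $n\ge0$, of disjoint open sets, with $\cA_0=\{X\}$. Each $\cA_n$ covers $X$ up to a null set, and each cube of $\cA_{n+1}$ lies in a cube of $\cA_n$, its parent. There are constants $q>1$ and $c_1,c_2>0$, and points $z_A$, such that
\begin{equation}\label{eq:balls}
B(z_A,c_1q^{-n})\subseteq A\subseteq B(z_A,c_2q^{-n}),\qquad A\in\cA_n .
\end{equation}
For $A\in\cA_n$ we call $\gen A=n$ the generation of $A$; the level of $A$ in \cite{MP} is $-n$. Cubes of different generations count as different, even if they coincide as sets. By normality $\mu(A)\approx q^{-\gen A}$. So each $\cA_n$ is finite, and a cube has at most $N\lesssim1$ children.

From now on $\E_n$, $M$ and $\BMO$ refer to the filtration $\sigma(\cA_n)$. A \emph{step function} is a function measurable with respect to some $\sigma(\cA_n)$. By \eqref{eq:balls}, every open set is a union of cubes up to a null set. Hence step functions are dense in $L^p_E(X)$.

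Put $h_A^0=\mu(A)^{-1/2}1_A$. The \emph{Haar functions} $h_A^1,\dots,h_A^{N-1}$ are any fixed orthonormal basis, padded with zeros, of the mean zero functions that are supported in $A$ and constant on its children. They satisfy $|h_A^i|\lesssim\mu(A)^{-1/2}$. The finite linear combinations of $1_X$ and the Haar functions are exactly the step functions.

\subsection{Dyadic Annuli}

A \emph{pair} $(A,B)$ consists of two cubes, possibly equal, of the same generation $n$. It is \emph{$m$-close} if $d(A,B)<q^{m-n}$, where $m\ge0$ is an integer and $d(A,B)$ is the infimum of the distances. Let $\cC_0$ be the set of $0$-close pairs. For $m\ge1$ let $\cC_m$ be the set of pairs that are $m$-close but not $(m-1)$-close. All $B$ for which $(A,B)$ is $m$-close lie in a ball of radius $\lesssim q^{m-n}$ around $z_A$. Comparing measures, we find that
\begin{equation}\label{eq:degree}
\text{every cube belongs to $\lesssim q^m$ pairs of }\cC_m .
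\end{equation}

\subsection{Cores and the Coloring}

Let $L\ge1$ be an integer. For $P\in\cA_j$ choose a cube $P^\circ\in\cA_{j+L}$ that meets $B(z_P,q^{-j-L})$, and call it the \emph{core} of $P$. By \eqref{eq:balls} and the quasi-triangle inequality, a point within $q^{-j-L}$ of a point of $P^\circ$ is within $Cq^{-j-L}$ of $z_P$, with $C$ independent of $L$. We fix $L$ so that $Cq^{-L}<c_1$. Then
\begin{equation}\label{eq:core}
x\in P^\circ,\quad d(x,y)\le q^{-j-L}\quad\Longrightarrow\quad y\in P .
\end{equation}
In particular $P^\circ\subseteq P$, and $\mu(P^\circ)\approx\mu(P)$.

\begin{definition}
Let $(A,B)$ be an $m$-close pair of generation $n$. A cube $P$ is an \emph{obstacle} for $(A,B)$ if one of the following holds:
\begin{enumerate}
\item[(i)] $n-m-L<\gen P\le n$, and $P$ contains $A$ or $B$;
\item[(ii)] $\gen P\le n-m-L$, and $P^\circ$ contains exactly one of $A$ and $B$.
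\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:obstacles}
An $m$-close pair has at most $2m+3L$ obstacles.
\end{lemma}

\begin{proof}
There are at most $2(m+L)$ obstacles of type (i). Choose $x\in A$ and $y\in B$ with $d(x,y)<q^{m-n}$. If $P$ is of type (ii), then $q^{m-n}\le q^{-\gen P-L}$ and one of $x,y$ lies in $P^\circ$. By \eqref{eq:core} both lie in $P$, so $A\cup B\subseteq P$. Hence there is at most one obstacle of type (ii) in each generation.

Let $P$ be the one of largest generation. If $\gen R\le\gen P-L$, then the cube $R^\circ$ contains $P$ or is disjoint from it. It therefore contains both or neither of $A$ and $B$, and $R$ is not an obstacle. So there are at most $L$ obstacles of type (ii).
\end{proof}

\begin{proposition}\label{prop:color}
Let $\cP$ be a finite set of $m$-close pairs, and suppose that every cube belongs to at most $\Delta$ of them. Then $\cP$ splits into at most $(2m+3L)\Delta+1$ sequences $(A_i,B_i)_i$ such that, for $i<j$ and $P\in\{A_i,B_i\}$,
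\begin{enumerate}
\item[(C1)] $P$ is disjoint from $A_j\cup B_j$, or $\gen A_j\ge\gen P+L$;
\item[(C2)] $1_{P^\circ}$ is constant on $A_j\cup B_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the pairs by increasing generation and color them in turn. Give each pair the first color not used by an earlier pair that has one of its obstacles as a member. By Lemma \ref{lem:obstacles}, at most $(2m+3L)\Delta$ colors are excluded at each step.

Within a color class, $P\in\{A_i,B_i\}$ is not an obstacle for a later pair $(A_j,B_j)$, and $\gen P\le n:=\gen A_j$. If $\gen P>n-m-L$, then $P$ is disjoint from $A_j\cup B_j$. Otherwise $\gen P^\circ\le n$, and $P^\circ$ either contains both $A_j$ and $B_j$ or is disjoint from both. In each case (C1) and (C2) hold.
\end{proof}

\section{Decomposing Singular Integral Operators}

We now state the theorem of M\"uller and Passenbrunner, reduce it to two estimates, and prove these.

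\subsection{Integral Operators}

Let $k\in L^2(X\times X)$ be real, and let $Kf(x)=\int k(x,y)f(y)\,d\mu(y)$. For a pair $(A,B)$ and $0\le i,j<N$ put $k_{AB}^{ij}=\langle Kh_B^j,h_A^i\rangle$.

\begin{definition}
The kernel $k$ is \emph{admissible}, with constants $C_S,\delta>0$, if $|\langle K1,1\rangle|\le C_S$ and
\begin{equation}\label{eq:adm}
|k_{AB}^{ij}|\le C_S\big(1+q^nd(A,B)\big)^{-1-\delta}\qquad\text{for all } n\ge 0,\ A,B\in\cA_n,\ (i,j)\ne(0,0).
\end{equation}
\end{definition}

This is the hypothesis of \cite{MP}. The cases $i,j\ge1$, $j=0$ and $i=0$ are the three groups of their isotropic basis. To give every function in the expansion mean zero, we set
\[
h_{A,B}^0=h_A^0-\mu(A)^{1/2}\frac{1_B}{\mu(B)},\qquad h_{A,B}^i=h_A^i\quad(i\ge1).
\]
The terms of the decomposition are
\[
K_mf=\sum_{(A,B)\in\cC_m}\ \sum_{(i,j)\ne(0,0)}k_{AB}^{ij}\,\langle f,h_{B,A}^j\rangle\,h_{A,B}^i,
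\qquad
\Pi_bf=\sum_A\sum_{i\ge1}\langle b,h_A^i\rangle\,f_A\,h_A^i ,
\]
and the formal adjoint $\Pi_b^*$ of the paraproduct $\Pi_b$. We read these as bilinear forms on step functions $f\colon X\to E$ and $g\colon X\to E'$. All sums are then finite, because each term tests $f$ or $g$ against a Haar function. Since $E$ is reflexive, a form bounded by $C\|f\|_p\|g\|_{p'}$ defines a unique operator on $L^p_E(X)$, of norm at most $C$.

\subsection{The Main Theorems}

\begin{theorem}[M\"uller and Passenbrunner]\label{th:main}
Let $E$ be a UMD space and $1<p<\infty$. Let $k$ be admissible, with $K1,K^*1\in\BMO$. Then $K$ extends uniquely from the step functions to a bounded operator on $L^p_E(X)$, and
\begin{equation}\label{eq:decomp}
K=\langle K1,1\rangle\,\E_0+\Pi_{K1}+\Pi_{K^*1}^*+\sum_{m=0}^\infty K_m,
\qquad \|K_m\|\lesssim C_S(m+1)q^{-(m-1)\delta}.
\end{equation}
The series converges absolutely in operator norm, and
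\[
\|K\|\lesssim\|K1\|_{\BMO}+\|K^*1\|_{\BMO}+C_S\sum_{m=0}^\infty(m+1)q^{-(m-1)\delta}.
\]
In particular, the bound does not involve the $L^2$ norm of $k$.
\end{theorem}

Call a real function $u$ \emph{adapted} to the pair $(A,B)$ if it vanishes outside $A\cup B$, is constant on each child of $A$ and of $B$, has mean zero, and satisfies $|u|\le1/\mu(A)$. The functions $\mu(A)^{-1/2}h_{A,B}^i$ and $\mu(A)^{-1/2}h_{B,A}^j$ are bounded multiples of adapted functions.

\begin{theorem}\label{th:shift}
Let $\cP$ be a set of $m$-close pairs such that every cube belongs to at most $\Delta$ of them, $\Delta\ge1$. Let $u_{AB}$ and $v_{AB}$ be adapted to $(A,B)$. Then for $f\in L^p_E(X)$ and $g\in L^{p'}_{E'}(X)$,
\[
\sum_{(A,B)\in\cP}\mu(A)\,\big|\big(\langle f,u_{AB}\rangle,\langle g,v_{AB}\rangle\big)\big|\lesssim(m+1)\Delta\,\|f\|_p\|g\|_{p'} .
\]
\end{theorem}

\begin{theorem}[Bourgain, see \cite{FW}]\label{th:para}
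For $b\in\BMO$, the operators $\Pi_b$ and $\Pi_b^*$ have norm $\lesssim\|b\|_{\BMO}$ on $L^p_E(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f$ and $g$ be step functions. For $A\in\cA_n$, the functions $h_A^0$ form an orthonormal basis of the range of $\E_n$. The nonzero $h_A^i$, $i\ge0$, form one of the range of $\E_{n+1}$. Summing the differences $\E_{n+1}K\E_{n+1}-\E_nK\E_n$ over $n$ therefore gives
\[
\langle Kf,g\rangle=\langle K1,1\rangle\langle\E_0f,g\rangle+\sum_{(A,B)}\ \sum_{(i,j)\ne(0,0)}k_{AB}^{ij}\big(\langle f,h_B^j\rangle,\langle g,h_A^i\rangle\big).
\]
In the terms with $j=0$, write $\langle f,h_B^0\rangle=\langle f,h_{B,A}^0\rangle+\mu(B)^{1/2}f_A$. Since $\sum_Bk_{AB}^{i0}\mu(B)^{1/2}=\langle K1,h_A^i\rangle$, the second summands add up to $\langle\Pi_{K1}f,g\rangle$. In the same way the terms with $i=0$ yield $\langle\Pi_{K^*1}^*f,g\rangle$. What remains is $\sum_m\langle K_mf,g\rangle$. Thus the identity in \eqref{eq:decomp} holds for the bilinear forms.

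On $\cC_m$ we have $|k_{AB}^{ij}|\le C_Sq^{-(m-1)(1+\delta)}$ by \eqref{eq:adm}. For each $(i,j)$, apply Theorem \ref{th:shift} to $\cP=\cC_m$, with $\Delta\lesssim q^m$ from \eqref{eq:degree}. This gives the bound for $\|K_m\|$. Together with Theorem \ref{th:para}, it shows that the right side of the identity converges absolutely to an operator $\widetilde K$ with the stated norm bound. For a step function $f$, the integrable functions $Kf$ and $\widetilde Kf$ have the same integral over every cube, so they coincide. The extension is unique by density.
\end{proof}

The finer form of the series in \cite{MP}, with one injection in each term, follows at once.

\begin{corollary}\label{cor:shifts}
Let $\tau$ be an injection whose graph lies in $\cC_m$, let $|\lambda_A|\le1$, and let $(i,j)\ne(0,0)$. Then
\begin{equation}\label{eq:shift}
f\longmapsto\sum_A\lambda_A\langle f,h_{\tau(A),A}^j\rangle\,h_{A,\tau(A)}^i
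\end{equation}
has norm $\lesssim m+1$ on $L^p_E(X)$. Moreover, $K_m$ is $C_Sq^{-(m-1)(1+\delta)}$ times a sum of $\lesssim q^m$ such operators. The series \eqref{eq:decomp}, refined in this way, still converges absolutely.
\end{corollary}

\begin{proof}
The norm bound is Theorem \ref{th:shift} with $\Delta=2$. List the pairs of $\cC_m$, and give each the first color not used by an earlier pair that shares a cube with it. By \eqref{eq:degree} this takes $\lesssim q^m$ colors, and each color class is the graph of an injection. Split $K_m$ according to the color and to $(i,j)$.
\end{proof}

In the cases $i,j\ge1$, $i=0$ and $j=0$, the operator \eqref{eq:shift} is, respectively, the operator $T$, the operator $U$ and the adjoint of the operator $W$ of \cite{MP}, composed with a Haar multiplier.

\subsection{The Proof of Theorem \ref{th:shift}}

We may assume that $\cP$ is finite. By Proposition \ref{prop:color}, it suffices to prove the estimate, without the factor $(m+1)\Delta$, for one sequence $(A_i,B_i)$ satisfying (C1) and (C2). Let $u_i,v_i$ be its adapted functions, and put $S_i=A_i^\circ\cup B_i^\circ$.

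The sequences $(A_i)$ and $(B_i)$ are nested by (C1), and $(S_i)$ is nested by (C2). The sets $A_i,A_i^\circ,S_i,B_i^\circ,B_i$ have comparable measures. So Lemma \ref{lem:nested}(a) gives, for all $x_i\in E$,
\begin{equation}\label{eq:transfer}
[x_i1_{A_i}]_p\approx[x_i1_{A_i^\circ}]_p\approx[x_i1_{S_i}]_p\approx[x_i1_{B_i^\circ}]_p\approx[x_i1_{B_i}]_p .
\end{equation}

Next we move the mass of $u_i$ onto the cores. Let $e_P=1_{P^\circ}/\mu(P^\circ)$ and $a_i=\int_{A_i}u_i\,d\mu$. Then $|a_i|\le1$, and $a_i=0$ if $A_i=B_i$. Write
\begin{equation}\label{eq:split}
u_i=\underbrace{u_i1_{A_i}-a_ie_{A_i}}_{u_i'}\;+\;\underbrace{u_i1_{B_i\setminus A_i}+a_ie_{B_i}}_{u_i''}\;+\;\underbrace{a_i(e_{A_i}-e_{B_i})}_{u_i^\circ}.
\end{equation}
The three parts have mean zero, are $\lesssim1/\mu(A_i)$ in modulus, and are supported in $A_i$, $B_i$ and $S_i$, respectively. The first two are constant on the cubes of generation $\gen A_i+L$. Hence, for $i<j$, condition (C1) shows that $u_i'$ is constant on $A_j$ and $u_i''$ is constant on $B_j$. Condition (C2) shows that $u_i^\circ$ is constant on $S_j$. Lemma \ref{lem:nested}(b) thus applies to each part, and with \eqref{eq:transfer} we obtain
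\[
[\langle f,u_i\rangle1_{A_i}]_p\lesssim[\langle f,u_i'\rangle1_{A_i}]_p+[\langle f,u_i''\rangle1_{B_i}]_p+[\langle f,u_i^\circ\rangle1_{S_i}]_p\lesssim\|f\|_p .
\]
Likewise $[\langle g,v_i\rangle1_{A_i}]_{p'}\lesssim\|g\|_{p'}$.

Finally, put $x_i=\pm\langle f,u_i\rangle$ and $y_i=\langle g,v_i\rangle$, with signs such that $(x_i,y_i)\ge0$. By the orthogonality of the $r_i$ and H\"older's inequality,
\[
\sum_i\mu(A_i)(x_i,y_i)=\int_0^1\Big\langle\sum_ir_i(t)x_i1_{A_i},\sum_ir_i(t)y_i1_{A_i}\Big\rangle dt
\le[x_i1_{A_i}]_p\,[y_i1_{A_i}]_{p'}\lesssim\|f\|_p\|g\|_{p'} .
\]
This proves the theorem.\qed

\subsection{The Proof of Theorem \ref{th:para}}

The claim for $\Pi_b^*$ is the claim for $\Pi_b$ on $L^{p'}_{E'}(X)$, so we consider $\Pi_b$ only. We treat each index $i\ge1$ separately and write $h_A=h_A^i$. Let $f$ and $g$ be step functions, and normalize $\|b\|_{\BMO}=1$. Put $s=(1+p')/2$ and $M_sg=(M|g|^s)^{1/s}$.

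\smallskip\noindent\textbf{Step 1: A local estimate.}
Let $\cD$ be a finite family of cubes inside a cube $Q$. Assign distinct Rademacher functions $r_A$ to these cubes, and put
\[
\Sigma\varphi=\sum_{A\in\cD}r_A\,\langle\varphi,h_A\rangle\,\mu(A)^{-1/2}1_A .
\]
Listed by generation, the cubes of $\cD$ form a nested sequence, and $h_A$ is constant on each later cube. By Lemma \ref{lem:nested}(b), $\Sigma$ is bounded from $L^{s'}(X)$ to $L^{s'}([0,1]\times X)$ and from $L^s_{E'}(X)$ to $L^s_{E'}([0,1]\times X)$. Also $\Sigma b=\Sigma((b-b_Q)1_Q)$ and $\Sigma g=\Sigma(g1_Q)$. For bounded $a\colon Q\to E$, the orthogonality of the $r_A$, H\"older's inequality and \eqref{eq:jn} now give
\begin{equation}\label{eq:local}
\begin{aligned}
\Big|\sum_{A\in\cD}\langle b,h_A\rangle\big(a_A,\langle g,h_A\rangle\big)\Big|
&=\Big|\int_0^1\!\!\int_Q\Sigma b\cdot(a,\Sigma g)\,d\mu\,dt\Big|\\
&\lesssim\|a\|_\infty\,\mu(Q)^{1/s'}\|g1_Q\|_s\le\|a\|_\infty\,\mu(Q)\inf_QM_sg .
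\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2: Stopping cubes.}
Declare $X$ a stopping cube. The \emph{successors} of a stopping cube $Q$ are its first descendants $Q'$ with $|f|_{Q'}>2|f|_Q$, and they are again stopping cubes. The process ends because $f$ is a step function. The sets $G_Q=Q\setminus\bigcup Q'$ are pairwise disjoint, and $\mu(G_Q)\ge\mu(Q)/2$.

Let $a^Q$ equal $f$ on $G_Q$ and $f_{Q'}$ on each successor $Q'$. Then $\|a^Q\|_\infty\lesssim|f|_Q$. Indeed, $|f|\le2|f|_Q$ almost everywhere on $G_Q$. Also, the parent of $Q'$ has measure comparable to $\mu(Q')$, and the mean of $|f|$ over it is at most $2|f|_Q$.

Group the finitely many cubes $A$ with $\langle g,h_A\rangle\ne0$ according to their last stopping ancestor $Q$, allowing $Q=A$. Each successor of $Q$ lies in $A$ or is disjoint from it, so $f_A=(a^Q)_A$. Applying \eqref{eq:local} to each group, we get
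\[
\Big|\sum_A\langle b,h_A\rangle\big(f_A,\langle g,h_A\rangle\big)\Big|
\lesssim\sum_Q\mu(G_Q)\,|f|_Q\inf_QM_sg\le\int Mf\cdot M_sg\,d\mu\lesssim\|f\|_p\|g\|_{p'} .
\]
The last step uses H\"older's and Doob's inequalities, and $s<p'$.\qed

\paragraph{Closing Remark.}
The power decay in \eqref{eq:adm} served only to sum the series. If $\omega_m$ denotes the supremum of $|k_{AB}^{ij}|$ over $(A,B)\in\cC_m$ and $(i,j)\ne(0,0)$, the same proof works whenever $\sum_m(m+1)q^m\omega_m<\infty$. For rearrangements of the Haar system, type and cotype improve the factor $m+1$ to $(m+1)^\alpha$ with $\alpha<1$, see \cite{Fig88,LP,Tap}. That refinement is not part of the theorem of \cite{MP}, and we have not pursued it.

\end{document}
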